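\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{Conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{Main}{Main Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Clusters of zeros of $\zeta(s)$ and the zeros of its derivatives near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann Hypothesis. For every $k\geq1$ we compare the number of zeros of $\zeta^{(k)}(s)$ within $\eps/\log T$ of the critical line with the number of clusters of $k+1$ zeros of $\zeta(s)$ of diameter about $\sqrt\eps/\log T$. The comparison loses no power of $\eps$ and assumes no lower bound for either quantity. For $k=1$ it sharpens a theorem of Radziwi\l\l, and shows that his conjecture $m'(\eps)\asymp m(\sqrt\eps)$ holds at most scales, and at all scales exactly when the distribution of gaps is doubling. We also determine when $m'(\eps)\sim m(4\sqrt\eps)$ and, assuming two correlation conjectures, obtain an asymptotic formula for each derivative. For polynomials with roots on the unit circle we prove the conjecture of Farmer and Ki and disprove the analogue of Radziwi\l\l's conjecture.
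\end{abstract}
\maketitle

\section{Introduction.}

Two zeros of $\zeta(s)$ which nearly coincide force a zero of $\zeta'(s)$ to lie close to the critical line. This paper is about the extent to which this mechanism, and its analogue for higher derivatives, accounts for all such zeros.

\textit{Note:} The Riemann Hypothesis is assumed in every statement about $\zeta(s)$, and zeros are counted with multiplicity. We write $\frac12+i\gamma_j$, with $\gamma_j\leq\gamma_{j+1}$, for the non-trivial zeros of $\zeta(s)$, and $\beta^{(k)}+i\gamma^{(k)}$ for the zeros of $\zeta^{(k)}(s)$.

Soundararajan \cite{Sound} conjectured that $(\beta'-\frac12)\log\gamma'$ has lower limit zero precisely when $(\gamma_{j+1}-\gamma_j)\log\gamma_j$ does. Zhang \cite{Zhang} proved that small gaps produce such zeros of $\zeta'(s)$. For the converse there are partial results \cite{GY}, and Ki \cite{Ki} identified the obstacle: a lopsided arrangement of many well-separated zeros has the same effect as one small gap.

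To discuss the question statistically, put $g_{j,k}=(\gamma_{j+k}-\gamma_j)\log T$ and
\begin{align*}
m^{(k)}(\eps;T)&:=\frac{2\pi}{T\log T}\,\#\big\{T\leq\gamma^{(k)}\leq2T:\ (\beta^{(k)}-\tfrac12)\log T\leq\eps\big\},\\
m_k(v;T)&:=\frac{2\pi}{T\log T}\,\#\big\{j:\ T\leq\gamma_j\leq2T,\ g_{j,k}\leq v\big\}.
\end{align*}
We drop $T$ to denote the lower limit as $T\to\infty$, and add a bar for the upper limit. For $k=1$ we write $m'$ and $m$. These are the distribution functions of Farmer and Ki.

\begin{Conjecture}[Farmer and Ki \cite{FK}]
If $m'(\eps)\gg\eps^A$ for some $A<2$, then $m(v)>0$ for every $v>0$. The same holds for any sequence of polynomials with all their roots on the unit circle.
\end{Conjecture}

Radziwi\l\l\ \cite{Rad} proved this for $\zeta(s)$. He showed, for all $A,\delta>0$, that $m'(\eps)\gg\eps^A$ implies $m(\sqrt\eps)\gg\eps^{A+\delta}$, and that $m(\sqrt\eps)\gg\eps^A$ implies $m'(\eps)\gg\eps^{A+\delta}$. He expected that nothing need be lost.

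\begin{Conjecture}[Radziwi\l\l\ \cite{Rad}]
If one of $m(\eps)$, $m'(\eps)$ is $\gg\eps^A$ for some $A$, then $m'(\eps)\asymp m(\sqrt\eps)$.
\end{Conjecture}

Ge \cite{Ge} proved one half of this, namely $m(\sqrt\eps)\leq m'(\eps)$ for small $\eps$. Our main result bounds $m'$ from above by a rapidly decaying average over the gaps, and it applies to every derivative. By a \textit{weight} we mean a non-increasing function $\Phi:[0,\infty)\to(0,1]$. We put
$$
I(\Phi):=\int_1^\infty\frac{\log(1/\Phi(u))}{u^2}\,du .
$$

\begin{Main}
Let $k\geq1$, and let $\Phi$ be a weight with $I(\Phi)<\infty$. There is a $c=c(k)>0$ such that the following estimates hold uniformly for large $T$, $0<\eps\leq c$ and $0<U\leq\infty$, with implied constants depending only on $k$ and $\Phi$.
\begin{itemize}
\item We have
$$
m^{(k)}(\eps;T)\ll\frac{1}{T\log T}\sum_{\substack{T\leq\gamma_j\leq2T\\ g_{j,k}\leq U\sqrt\eps}}\Phi\Big(\frac{g_{j,k}}{\sqrt\eps}\Big)+\exp(-e^{cU})+T^{-1/4}.
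$$
\item We have $m_k(c\sqrt\eps;T)\ll m^{(k)}(\eps;T)+T^{-1}$.
\end{itemize}
\end{Main}

For instance $\Phi(u)=\exp(-u/\log^2(2+u))$ is allowed. For polynomials we shall see that the condition $I(\Phi)<\infty$ is necessary as well as sufficient.

Call $F(v;T)$ \textit{doubling} if there is a constant $D$ such that, for each fixed $v>0$, we have $\liminf_TF(v;T)>0$ and $F(2v;T)\leq DF(v;T)$ for all large $T$. Consider the relation
\begin{equation}\label{conj}
C^{-1}m_k(\sqrt\eps;T)\leq m^{(k)}(\eps;T)\leq C\,m_k(\sqrt\eps;T).
\end{equation}

\begin{corollary}\label{c1}
Let $k\geq1$.
\begin{enumerate}[(i)]
\item If one of $m_k(v;T)$, $m^{(k)}(\eps;T)$ is doubling, then so is the other, and there is a $C$ such that \eqref{conj} holds for every $\eps>0$ and $T\geq T_0(\eps)$.
\item Conversely, let $k=1$ and suppose that $m(v)>0$ for all $v>0$. If \eqref{conj} holds for every $\eps>0$ and $T\geq T_0(\eps)$, then $m(v;T)$ is doubling.
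\item Suppose only that one of $m_k(\eps)$, $m^{(k)}(\eps)$ is $\gg\eps^A$ as $\eps\to0$. For each $\eta>0$ there is a $C$ such that, for large $n$ and $T\geq T_0(n)$, \eqref{conj} holds for all but $\eta n$ of the values $\eps=4^{-1},\ldots,4^{-n}$.
\end{enumerate}
\end{corollary}

We do not know how to deduce the doubling property from $m(v)\gg v^A$, so Conjecture 2 remains open for $\zeta(s)$ itself. For polynomials we settle both conjectures (Theorem \ref{t4}). Conjecture 1 is true, for every $A$. Conjecture 2 is false, even if $m(\sqrt\eps)$ is replaced by $m(C\sqrt\eps)$.

The hypothesis $m'(\eps)\gg\eps^A$ can be relaxed to a doubly exponential one.

\begin{corollary}\label{c2}
There is a $C=C(k)$ such that, if $0<\eps\leq c$ and $\lambda=m^{(k)}(\eps)>0$, then $m_k\big(C\sqrt\eps\log\log(10/\lambda)\big)\gg\lambda$. In particular $m_k(v)>0$ for all $v>0$ provided that, along some sequence $\eps\to0$,
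$$
m^{(k)}(\eps)\geq\exp\big(-\exp(o(\eps^{-1/2}))\big).
$$
\end{corollary}

Farmer and Ki needed $m'(\eps)\geq\exp(-o(\eps^{-1/2}))$ to obtain a proportion $\gg1/\log\log T$ of small gaps. With a view to the work of Conrey and Iwaniec \cite{CI} on Siegel zeros, Radziwi\l\l\ asked whether the exponent $\frac12$ can be raised. By Corollary \ref{c2} any exponent will do. (An unconditional exclusion of Siegel zeros has recently been announced in \cite{OA}.) We also show that $o(\eps^{-1/2})$ cannot be replaced by $O(\eps^{-1/2})$ in the alternative unitary ensemble, which has the band-limited correlations known for the zeros of $\zeta(s)$ (see \cite{LR,Tao}).

Finally we give asymptotic formulas. Due\~nez et al.\ \cite{Due} calculated that an isolated small gap $g$ produces a zero of the derivative at normalized distance about $g^2/16$. For a gap distribution obeying a power law, we can say exactly when this gives the right count.

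\begin{corollary}\label{c3}
Suppose that $m(v)\sim\overline m(v)\sim\kappa v^A$ as $v\to0$, where $\kappa,A>0$. Then
$m'(\eps)\sim\overline m'(\eps)\sim m(4\sqrt\eps)$ as $\eps\to0$ if and only if $\overline m_2(v)=o(v^A)$.
\end{corollary}

\begin{corollary}\label{c4}
Assume the GUE conjecture for the $(k+1)$-level and $(k+2)$-level correlations, and put $d=k(k+2)$. Then, as $\eps\to0$,
$$
m^{(k)}(\eps)\sim\overline m^{(k)}(\eps)\sim c_k\eps^{d/2},\qquad
c_k=\frac{\sqrt{k+1}\,(2k+2)^{d/2}}{(2\pi)^{k/2}\,\Gamma(d/2+1)}\prod_{b=0}^k\frac{b!^2}{(k+1+b)!}.
$$
\end{corollary}

For $k=1$ this is the law $\frac8{9\pi}\eps^{3/2}$ predicted by Mezzadri \cite{Mez}. For $k=2$ it is $\frac{\sqrt3}{160\pi}\eps^4$.

\section{Main ideas}

We fix $k$, let constants depend on $k$, and take $T$ large. Put
$$
L=\log T,\qquad N=\frac{TL}{2\pi},\qquad f(z)=\zeta\Big(\frac12-\frac{iz}L\Big),\qquad w_r=\frac{f^{(r+1)}}{f^{(r)}}.
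$$
By conjugate symmetry the zeros of $f^{(r)}$ are the points $\omega=L\gamma^{(r)}+iL(\beta^{(r)}-\frac12)$. We call $\Im\omega$ the \textit{height} of $\omega$. The real zeros of $f$ are $x_j=L\gamma_j$, and we let $\cN=\{j:T\leq\gamma_j\leq2T\}$.

Call a weight \textit{admissible} if $I(\Phi)\leq1$. By monotonicity, an admissible weight satisfies $\Phi(u)\geq e^{-u}$ for $u\geq1$. In what follows $0<R\leq1$, and $K\leq L/4$ is a positive multiple of $4$. For admissible $\Phi$ put
$$
\Sigma_\ell=\sum_{\substack{j\in\cN\\ g_{j,\ell}\leq20R\log K}}\Phi\Big(\frac{g_{j,\ell}}R\Big).
$$
The first part of the Main Theorem comes from a statement which is uniform in the weight.

\begin{theorem}\label{t1}
There is an $M=M(k)\geq1$ such that, uniformly in $R$, $K$ and admissible $\Phi$,
$$
m^{(k)}(R^2/M^2;T)\ll\Sigma_k/N+e^{-K}.
$$
\end{theorem}

To prove it we inspect $f$ near the points of
$$
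\cL=\{\xi\in R\mathbb Z:\ T+\sqrt T\leq\xi/L\leq2T-\sqrt T\}.
$$
Given $\ell$ and $B$, we call $\xi\in\cL$ \textit{good} if $R|w_0(\xi-iR)|\leq B$ and $f$ has at most $\ell$ zeros in $|z-\xi|\leq10R$. Otherwise $\xi$ is \textit{bad}.

\begin{proposition}\label{p1}
Let $\ell\in\{k,k+1\}$. For a suitable $B=B(k)\geq1$ and each $0\leq r\leq k$, the number of zeros of $f^{(r)}$ within distance $3R$ of a bad point is $\ll\Sigma_\ell+e^{-K}N$.
\end{proposition}

In \cite{FK} and \cite{Rad} the logarithmic derivative is controlled by high moments of Selberg's Dirichlet polynomials. We use such moments only for the distant zeros. The nearer zeros are sorted by their spacing, and each class is treated by an $L^p$ bound for the Hilbert transform, with $p$ adapted to the class.

The second proposition is local. We prove it by following a zero of $f^{(k)}$ down through the derivatives to a zero of $f$.

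\begin{proposition}\label{p2}
For $B\geq1$ there is an $M=M(k,B)\geq1$ with the following property. Let $TL\leq\xi\leq2TL$, $R|w_0(\xi-iR)|\leq B$ and $0<\eps\leq R^2/M^2$. If $\omega$ is a zero of $f^{(k)}$ of height at most $\eps$ with $|\omega-\xi|\leq2R$, then $f$ has at least $k+1$ zeros in $|z-\omega|\leq M\sqrt\eps$.
\end{proposition}

The second part of the Main Theorem rests on the next result, which extends to all derivatives the existence theorems of Zhang and Ge. Like them we count angles.

\begin{theorem}\label{t2}
There is a $v_0=v_0(k)>0$ with the following property. If an open interval of length $v\leq v_0$ and centre $\xi\in[TL,2TL]$ contains $n>k$ zeros of $f$, then $f^{(k)}$ has at least $n-k$ zeros in $|z-\xi|\leq v$, each of height $O(v^2)$.
\end{theorem}

For an isolated cluster the height is asymptotically a quarter of the variance. Let $\bar x_j$ be the mean of $x_j,\ldots,x_{j+k}$, and put
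$$
\sigma_j^2=\frac1{k+1}\sum_{b=0}^k(x_{j+b}-\bar x_j)^2,\qquad V_k(\eps;T)=\frac1N\#\{j\in\cN:\sigma_j^2\leq4\eps\},\qquad \phi_\nu=\exp(-2^{\nu/2-2}).
$$

\begin{theorem}\label{t3}
There are $c,C>0$ such that, for $0<\eta\leq c$, $0<\eps\leq\eta^2$ and $T\geq T_0(\eta)$,
$$
V_k((1-C\eta)\eps;T)-E\leq m^{(k)}(\eps;T)\leq V_k((1+C\eta)\eps;T)+E,
$$
where $E\ll\sum_{\nu\geq0}\phi_\nu\,m_{k+1}(2^\nu\sqrt\eps/\eta;T)+T^{-1/4}$.
\end{theorem}

Now let $p$ be a polynomial of degree $N\geq2$ with all its roots on the unit circle, and let $g_1/N,\ldots,g_N/N$ be the lengths of the arcs between consecutive roots. Let $m(v;p)$ be the proportion of $j$ with $g_j\leq v$, and let $Nm'(\eps;p)$ be the number of zeros of $p'$ of modulus at least $e^{-\eps/N}$. For a sequence of polynomials, $m$ and $m'$ denote the lower limits.

\begin{theorem}\label{t4}
The following hold for such polynomials.
\begin{enumerate}[(i)]
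\item If $\Phi$ is a weight with $I(\Phi)<\infty$ then, uniformly in $p$ and $0<\eps\leq c$,
$$
m(c\sqrt\eps;p)\ll m'(\eps;p)\ll\frac1N\sum_{j=1}^N\Phi\Big(\frac{g_j}{\sqrt\eps}\Big).
$$
The second inequality is false for every weight with $I(\Phi)=\infty$.
\item If a sequence has $m'(\eps)\gg\eps^A$ as $\eps\to0$, then $m(\sqrt\eps)\gg\eps^A(\log1/\eps)^{-2A}$. For each $A>0$ there is such a sequence for which this bound is attained at arbitrarily small $\eps$, and for which $\limsup_{\eps\to0}m'(\eps)/m(C\sqrt\eps)=\infty$ for every $C$.
\item Let the roots of $p$ be $N$ of the $2N$-th roots of unity, chosen with probability proportional to the absolute value of the discriminant. Then $m(v;p)=0$ for $v<\pi$, but for some $C$ and all small $\eps$,
$$\liminf_{N\to\infty}\mathbb E\,m'(\eps;p)\geq\exp(-\exp(C\eps^{-1/2})).$$
\end{enumerate}
\end{theorem}

The restriction $A<2$ in Conjecture 1 came from plots in \cite{FK}, which suggested that $m'(\eps)\gg\eps^2$ for roots equally spaced on an arc. This behaviour does not persist as $\eps\to0$: by \eqref{polyU} below, those polynomials have $m'(\eps)\ll e^{-c/\sqrt\eps}$.

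Sections 3 and 4 contain the lemmas, and Sections 5 to 7 prove the propositions and Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} and the corollaries follow in Sections 8 to 10. Polynomials are treated in Section 11.

\section{Lemmas on the logarithmic derivative}

By Berndt \cite{Berndt}, for $r\geq1$ the function $\zeta^{(r)}(s)$ has $\frac T{2\pi}\log\frac T{4\pi e}+O(\log T)$ zeros with ordinate in $(0,T]$. We use this and the Riemann--von Mangoldt formula without comment to discard zeros near the ends of $[T,2T]$. Let $\cZ_r$ be the multiset of zeros of $f^{(r)}$ of height $\geq0$, and let
$$
\Omega=\{z:\ TL/2\leq\Re z\leq3TL,\ |\Im z|\leq L/2\}.
$$

\begin{lemma}\label{l1}
Let $0\leq r\leq k$. Every zero of $f^{(r)}$ in $\Omega$ belongs to $\cZ_r$, and for $z\in\Omega$,
\begin{align}
w_0(z)&=\frac i2+\sum_j\frac1{z-x_j}+O\Big(\frac1L\Big),\label{F1}\\
\Im w_r(z)&=\tau_r(z)+\sum_{\omega\in\cZ_r}\frac{\Im\omega-\Im z}{|z-\omega|^2},\qquad\frac13\leq\tau_r(z)\leq1.\label{F2}
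\end{align}
In \eqref{F1} the sum is taken symmetrically and the error term is holomorphic.
\end{lemma}

\begin{proof}
Formula \eqref{F1} is the usual partial fraction expansion of $\zeta'/\zeta$ combined with Stirling's formula. For \eqref{F2} we need three facts. The function $\zeta^{(r)}$ has no zeros in some right half-plane \cite{Spira1}. In some left half-plane its zeros are real, with exactly one in each interval $(-2n-1,-2n+1)$ \cite{Spira2}. On the Riemann Hypothesis it has only finitely many non-real zeros with real part less than $\frac12$ \cite[Theorem 7 and its Corollary]{LM}.

Take the logarithmic derivative of the Hadamard product of $(s-1)^{r+1}\zeta^{(r)}(s)$ at $s=\sigma+it$, with $0\leq\sigma\leq1$ and $|t|$ large. The real zeros contribute $\sum_{n\geq1}(\frac1{s+2n}-\frac1{2n})+O(1)=-\frac12\log|t|+O(1)$. The remaining zeros $\rho$ lie in a vertical strip, so $\sum\Re(1/\rho)$ converges absolutely. Hence
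$$
\Re\frac{\zeta^{(r+1)}}{\zeta^{(r)}}(s)=-\frac12\log|t|+\sum_{\Re\rho\geq1/2}\Re\frac1{s-\rho}+O(1).
$$
This is \eqref{F2}, with $\tau_r=\frac12+O(1/L)$.
\end{proof}

\begin{lemma}\label{l2}
Let $TL\leq x\leq2TL$, $0<y\leq L/4$ and $0\leq r\leq k$. Then $|(w_r'/w_r)(x-iy)|\leq2/y$, and
$$
\sum_{\omega\in\cZ_r}\frac{y^2}{|x-iy-\omega|^2}\leq y\Im w_0(x-iy)+2r .
$$
\end{lemma}

\begin{proof}
By \eqref{F2}, $w_r$ maps the open disc of centre $x-iy$ and radius $y$ into the upper half-plane. The Schwarz--Pick lemma gives $|w_r'|\leq(2/y)\Im w_r$ at the centre, and the first claim follows. Since
\begin{equation}\label{rec}
w_{r+1}=w_r+w_r'/w_r,
\end{equation}
we get $\Im w_r(x-iy)\leq\Im w_0(x-iy)+2r/y$. Now apply \eqref{F2}.
\end{proof}

\begin{lemma}\label{l3}
Let $TL\leq\xi\leq2TL$, $B\geq1$ and $R|w_0(\xi-iR)|\leq B$. Then at most $101B$ zeros satisfy $|x_j-\xi|\leq10R$, and
$$
q(z):=w_0(z)-\sum_{|x_j-\xi|\leq10R}\frac1{z-x_j}\ll\frac BR\qquad(|z-\xi|\leq5R).
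$$
\end{lemma}

\begin{proof}
By Lemma \ref{l2}, $\sum_jR^2|\xi-iR-x_j|^{-2}\leq B$. This gives the first claim, and hence $|q(\xi-iR)|\leq102B/R$. By \eqref{F1},
$q(z)-q(\xi-iR)\ll1+\sum_jR|\xi-iR-x_j|^{-2}\ll B/R$.
\end{proof}

The primes enter only through the following lemma.

\begin{lemma}\label{l4}
There is an absolute constant $C_0\geq1$ such that
$$\int_{TL}^{2TL}|w_0(x-iK)|^{K/2}\,dx\leq C_0^KN.$$
\end{lemma}

\begin{proof}
Write $K=4l$, $X=T^{1/K}$ and $\sigma_1=\frac12+1/\log X$. By \eqref{F1} we have $|w_0(tL-iK)|\leq L^{-1}|(\zeta'/\zeta)(\sigma_1+it)|+O(1)$. Selberg's estimate \cite[\S14.21]{Titch} states that, for $4\leq X\leq t^2$,
$$
\frac{\zeta'}\zeta(\sigma_1+it)\ll\Big|\sum_{n<X^2}\frac{\Lambda_X(n)}{n^{\sigma_1+it}}\Big|+\log t,
$$
where $0\leq\Lambda_X(n)\leq\Lambda(n)$. The $l$-th power of this Dirichlet polynomial has length at most $\sqrt T$. The $l$-fold convolution of $\Lambda$ satisfies $\Lambda^{*l}(n)\leq(\log n)^l$. So, by the mean value theorem, the $2l$-th moment of the polynomial over $[T,2T]$ is
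$$
\ll T\sum_{n\leq T}\frac{\Lambda^{*l}(n)^2}n\leq TL^l\Big(\sum_{n\leq T}\frac{\Lambda(n)}n\Big)^l\leq2^lTL^{2l}.
$$
The lemma follows.
\end{proof}

\section{Lemma on Cauchy transforms}

In this section $(x_j)$ is any non-decreasing real sequence, $\ell\geq1$ and $g_j=x_{j+\ell}-x_j$. For a finite set $S$ of indices put $G_S(z)=\sum_{j\in S}(z-x_j)^{-1}$. The proof below combines two classical devices: a form of Boole's identity (compare \cite{Loomis}), and the passage from $L^p$ bounds to exponential decay for conjugate functions.

\begin{lemma}\label{l5}
There is a $B_0=B_0(\ell)$ such that, for every admissible $\Phi$ and $y\geq R$,
$$
\#\{\xi\in R\mathbb Z:\ R|G_S(\xi-iy)|>B_0\}\leq50\sum_{j\in S}\Phi(g_j/R).
$$
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. If $F$ is holomorphic in the lower half-plane, then subharmonicity on discs of radius $\frac12$ gives
\begin{equation}\label{sub}
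\sum_{\xi\in\mathbb Z}|F(\xi-iy)|^p\leq\frac4\pi\sup_{\eta>0}\int_{\mathbb R}|F(x-i\eta)|^p\,dx .
\end{equation}
Split $S$ into $S_*=\{j\in S:g_j\leq1\}$ and $S_\nu=\{j\in S:2^\nu<g_j\leq2^{\nu+1}\}$, $\nu\geq0$.

Let $G=G_{S_*}$ and $F=G/(G+i)$. As $\Im G\geq0$ below the real axis, the rational function $F$ has no poles in the closed lower half-plane. At infinity $F(z)=-i|S_*|/z+O(|z|^{-2})$, and on the real axis $|F|^2=\Re F$. Integration around a large lower half-disc gives $\int_{\mathbb R}|F|^2=\pi|S_*|$, and this also bounds the integrals over parallel lines below the axis. Since $|G|>1$ implies $|F|>\frac12$, \eqref{sub} shows that $|G(\xi-iy)|>1$ for at most $16|S_*|\leq16e\sum_{S_*}\Phi(g_j)$ integers $\xi$.

For $\nu\geq0$ put
$$
\varrho_\nu=\sum_{j\in S_\nu}\frac{\mathbf 1_{[x_j,x_{j+\ell})}}{g_j},\qquad F_\nu(z)=\int_{\mathbb R}\frac{\varrho_\nu(t)}{z-t}\,dt .
$$
No point lies in more than $\ell$ of the intervals $[x_j,x_{j+\ell})$. Hence $0\leq\varrho_\nu\leq\ell2^{-\nu}$, and for $\Im z=-y$,
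$$
\sum_{\nu\geq0}|G_{S_\nu}(z)-F_\nu(z)|\leq\sum_{j\in S}\int_{x_j}^{x_{j+\ell}}\frac{dt}{|z-t|^2}\leq\pi\ell .
$$
The Hilbert transform has norm $O(p)$ on $L^p(\mathbb R)$ for $p\geq2$ (M.~Riesz; see \cite[Chapter III]{Garnett}). Since $\int\varrho_\nu=|S_\nu|$, there is an absolute constant $C$ with
$$
\sup_{\eta>0}\int_{\mathbb R}|F_\nu(x-i\eta)|^p\,dx\leq(Cp)^p(\ell2^{-\nu})^{p-1}|S_\nu|.
$$
Take $p=p_\nu=2+\nu+\log(1/\Phi(2^{\nu+1}))$ and put $b_\nu=eC\ell p_\nu2^{-\nu}$. By \eqref{sub}, the number of integers $\xi$ with $|F_\nu(\xi-iy)|>b_\nu$ is at most
$$
\frac4\pi2^\nu e^{-p_\nu}|S_\nu|\leq\Phi(2^{\nu+1})|S_\nu|\leq\sum_{j\in S_\nu}\Phi(g_j).
$$
At every integer not yet discarded, $|G_S(\xi-iy)|\leq1+\pi\ell+\sum_\nu b_\nu$. This is $O(\ell)$, because $\sum_\nu2^{-\nu}\log(1/\Phi(2^{\nu+1}))\leq4I(\Phi)\leq4$.
\end{proof}

\section{Proof of Proposition \ref{p1}}

Write $g_j=g_{j,\ell}$. Let $C_1=(e^2C_0)^4$, and call $\xi\in\cL$ \textit{exceptional} if $|w_0(\xi-iK)|>2C_1$.

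\textit{Zeros near exceptional points.} Let $\mathcal E$ be the set of $x\in[TL,2TL]$ with $|w_0(x-iK)|>C_1$. If $\xi$ is exceptional then $[\xi-1,\xi+1]\subset\mathcal E$, by the first part of Lemma \ref{l2}. So a zero $\omega$ of $f^{(r)}$ within $3R$ of $\xi$ satisfies $\int_{\mathcal E}K^2|x-iK-\omega|^{-2}dx\geq\frac12$. By Lemmas \ref{l2} and \ref{l4}, the total number of such zeros is
$$
\ll K\int_{\mathcal E}|w_0(x-iK)|\,dx\leq KC_1^{1-K/2}C_0^KN\ll e^{-K}N .
$$

\textit{The number of other bad points.} For $\xi\in\cL$ we have $\sum_{j\notin\cN}(\xi-x_j)^{-2}\ll T^{-1/2}$. So if $\xi$ is not exceptional, \eqref{F1} gives
\begin{equation}\label{diff}
w_0(\xi-iR)=G_\cN(\xi-iR)-G_\cN(\xi-iK)+O(1).
\end{equation}
Put $h=R\log K$, $S=\{j\in\cN:g_j\leq h\}$ and $S'=\cN\setminus S$. An interval of length $h$ contains at most $\ell$ of the $x_j$ with $j\in S'$. The contribution of $S'$ to \eqref{diff} is at most
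$$
\sum_{j\in S'}\frac K{|\xi-iR-x_j|\,|\xi-iK-x_j|}.
$$
The terms with $|\xi-x_j|\leq Kh$ give $\ll1/R+(\log K)/h\ll1/R$. In the other terms $|\xi-iK-x_j|\leq(1+1/h)|\xi-x_j|$, so they give at most $(1+1/h)\Im w_0(\xi-iK)\ll1/R$.

Apply Lemma \ref{l5} to $S$, once with $y=R$ and once with $y=K$. For a suitable $B=B(k)$ we find that $R|w_0(\xi-iR)|\leq B$ at all but $O(\Sigma_\ell)$ non-exceptional points. Next, if $f$ has more than $\ell$ zeros in $|z-\xi|\leq10R$, then some $j\in\cN$ has $g_j\leq20R$ and $|x_j-\xi|\leq10R$. Each such $j$ accounts for at most $21$ points $\xi$, and has $\Phi(g_j/R)\geq e^{-20}$. So the set $\mathcal B$ of non-exceptional bad points has $|\mathcal B|\ll\Sigma_\ell$.

\textit{Zeros near the points of $\mathcal B$.} By Lemma \ref{l2} and \eqref{F2}, the number of zeros of $f^{(r)}$ within $3R$ of $\xi\in\cL$ is
$$
\ll1+\sum_{j\in\cN}\frac{R^2}{R^2+(\xi-x_j)^2}.
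$$
The indices with $g_j>R$ contribute $O(1)$, since at most $\ell$ of these $x_j$ lie in any interval of length $R$. An index with $g_j\leq R$ contributes $O(1)$ even after summation over all $\xi\in R\mathbb Z$. Summing over $\xi\in\mathcal B$ we obtain $O(\Sigma_\ell)$. \qed

\section{Proof of Proposition \ref{p2}}

Put $B'=B+2k$ and suppose that $M\geq16k\sqrt{B'}$. By Lemma \ref{l2},
\begin{equation}\label{Bprime}
\sum_{\omega'\in\cZ_r}\frac{1}{|\xi-iR-\omega'|^2}\leq\frac{B'}{R^2}\qquad(0\leq r\leq k).
\end{equation}
Starting from $\omega_k=\omega$, we construct zeros $\omega_r$ of $f^{(r)}$, of height at most $\eps$, with
\begin{equation}\label{chain}
|\omega_r-\omega_{r+1}|\leq16\sqrt{B'\eps}\qquad(0\leq r<k).
\end{equation}
By the choice of $M$ all these points lie within $3R$ of $\xi$.

Suppose that $\omega_{r+1}$ has been found. If it is a zero of $f^{(r)}$, take $\omega_r=\omega_{r+1}$. Otherwise $w_r(\omega_{r+1})=0$, and \eqref{F2} gives
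$$
\frac13\leq\sum_{\omega'\in\cZ_r}\frac{\Im\omega_{r+1}-\Im\omega'}{|\omega_{r+1}-\omega'|^2}\leq\eps\sum_{\substack{\omega'\in\cZ_r\\ \Im\omega'<\Im\omega_{r+1}}}\frac1{|\omega_{r+1}-\omega'|^2}.
$$
Let $\omega_r$ be a zero in the last sum nearest to $\omega_{r+1}$, at distance $d$ say. Every $\omega'$ in that sum has $|\xi-iR-\omega'|\leq(1+4R/d)|\omega_{r+1}-\omega'|$. By \eqref{Bprime} we get $\frac13\leq\eps B'(1/R+4/d)^2$. Since $1/R\leq1/(4\sqrt{B'\eps})$, this proves \eqref{chain}.

Put $h=M\sqrt\eps\leq R$, and suppose that $f$ has at most $k$ zeros in $|z-\omega|\leq h$. By Lemma \ref{l3}, for $|u|<1$ the function $f(\omega+hu/2)$ is a constant multiple of
$$
F(u)=P(u)e^{\psi(u)},
$$
where $P$ is monic of degree at most $k$ with roots in $|u|\leq2$, $\psi(0)=0$, and $|\psi'|\leq CB$ with $C$ absolute. The functions of this form make up a family which is compact for locally uniform convergence, and none of them vanishes to order $k+1$ at the origin. Hence there is a $\delta=\delta(k,B)>0$ such that, for every member $F$ of the family, at least one of $F,F',\ldots,F^{(k)}$ has no zero in $|u|\leq\delta$. But by \eqref{chain} each of them has a zero in $|u|\leq32k\sqrt{B'}/M$. This is a contradiction once $M$ is large enough. \qed

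\section{Proof of Theorem \ref{t1}}

Take $B$ from Proposition \ref{p1} with $\ell=k$, and $M$ from Proposition \ref{p2}. All but $O(\sqrt TL)$ of the zeros counted by $m^{(k)}(R^2/M^2;T)$ lie within $2R$ of some $\xi\in\cL$. By Proposition \ref{p2} this $\xi$ is bad. Since $T^{-1/2}\leq e^{-K}$, the theorem follows from Proposition \ref{p1}. \qed

\begin{proof}[Proof of the first part of the Main Theorem]
Choose $u_0\geq1$ so large that the weight $\widetilde\Phi$, equal to $1$ on $[0,u_0]$ and to $\Phi(Mu)$ for $u>u_0$, is admissible. Then $\widetilde\Phi(u)\leq\Phi(Mu)/\Phi(Mu_0)$ for all $u$. Apply Theorem \ref{t1} to $\widetilde\Phi$ with $R=M\sqrt\eps$, taking for $K$ the largest multiple of $4$ not exceeding $\min(e^{U/(20M)},L/4)$. This gives the claim with $c=1/(20M^2)$. If $e^{U/(20M)}<4$ the claim is trivial, because $m^{(k)}(\eps;T)\ll1$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

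Let $J$ be the interval, let $z_0=\xi-iv$, and assume $v\leq1$. For $\Im\omega\geq0$ let
$$
\theta(\omega)=\lim_{\eta\downarrow0}\int_J\frac{\Im\omega+\eta}{|x-i\eta-\omega|^2}\,dx\in[0,\pi]
$$
be the angle subtended by $J$ at $\omega$. If $|\omega-\xi|>v$ then $|x-\omega|\geq|z_0-\omega|/4$ on $J$, and so
\begin{equation}\label{theta}
\theta(\omega)\leq\frac{16v\Im\omega}{|z_0-\omega|^2}\qquad(|\omega-\xi|>v).
\end{equation}
For every $\omega$ we therefore have $\theta(\omega)\leq16v(v+\Im\omega)/|z_0-\omega|^2$.

On $J-i\eta$ the function $w_r$ has positive imaginary part, so its argument changes by less than $\pi$. By \eqref{rec} this change is $\int_J\Im(w_{r+1}-w_r)(x-i\eta)\,dx$. We sum over $r$, insert \eqref{F2} and let $\eta\to0$. The result is
\begin{equation}\label{phase}
\sum_{\omega\in\cZ_r}\theta(\omega)\geq\pi(n-r)-v\qquad(0\leq r\leq k).
\end{equation}
In particular $\Im w_r(z_0)\geq1/(8v)$. By Harnack's inequality, $|w_r|\gg1/v$ on $|z-z_0|\leq v/2$.

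Put $w_r^*(z)=\overline{w_r(\bar z)}$. These functions also satisfy \eqref{rec}. We claim that, for small $v$ and $r\leq k$, we have $w_r^*-w_r\ll1$ on $|z-z_0|\leq2^{-r-1}v$. For $r=0$ this follows from \eqref{F1}. If it holds for $r$, then $w_r^*/w_r=1+O(v)$ on the same disc. Cauchy's estimate shows that $(\log(w_r^*/w_r))'\ll1$ on the disc of half the radius, and \eqref{rec} gives the claim for $r+1$.

Thus $|w_r(\bar z_0)/w_r(z_0)|=1+O(v)$. Integrating \eqref{F2} along the segment from $z_0$ to $\bar z_0$, after dividing out any zeros on it, we find
$$
\log\Big|\frac{f^{(r)}(z_0)}{f^{(r)}(\bar z_0)}\Big|=\sum_{\omega\in\cZ_r}\log\Big|\frac{z_0-\omega}{\bar z_0-\omega}\Big|+O(v).
$$
For $r=0$ the sum vanishes. Since $f^{(k)}=fw_0\cdots w_{k-1}$, the sum for $r=k$ is $O(v)$. Each of its terms equals $-\frac12\log(1-4v\Im\omega/|z_0-\omega|^2)$, which is at least $2v\Im\omega/|z_0-\omega|^2$. Hence
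$$
\sum_{\omega\in\cZ_k}\frac{\Im\omega}{|z_0-\omega|^2}\ll1 .
$$
It follows that the zeros of $f^{(k)}$ with $|\omega-\xi|\leq v$ have height $O(v^2)$. By \eqref{theta} the other zeros contribute $O(v)$ to \eqref{phase}. So the number of zeros in the disc is at least $n-k-O(v)$, and therefore at least $n-k$ when $v$ is small. \qed

\begin{proof}[Proof of the second part of the Main Theorem]
Consider the open intervals of length $v$ centred at the multiples of $v/2$. If $g_{j,k}\leq v/3$, then $[x_j,x_{j+k}]$ lies in one of them. An interval containing $n>k$ zeros arises in this way from at most $n-k$ indices $j$, and no point lies in more than five of the corresponding discs. By Theorem \ref{t2}, $m_k(v/3;T)\leq5m^{(k)}(Cv^2;T)+O(1/T)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

In this section good points are defined with $\ell=k+1$ and with $B$ from Proposition \ref{p1}. For $k=1$ the main term in the next lemma is the one found in \cite{Due}.

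\begin{lemma}\label{l6}
There is an $\eta_0\in(0,\frac12)$ with the following property. Let $\xi$ be good, $|\bar x_j-\xi|\leq3R$ and $v=g_{j,k}\leq\eta_0R$. Then $f^{(k)}$ has exactly one zero $\omega$ in $|z-\bar x_j|\leq\eta_0R$. It satisfies $|\omega-\bar x_j|\leq v$ and
$$
\Im\omega=\frac{\sigma_j^2}4\Big(1+O\Big(\frac vR+\frac1L\Big)\Big).
$$
\end{lemma}

\begin{proof}
Move the origin to $\bar x_j$, and let $P$ be the monic polynomial with roots $x_j,\ldots,x_{j+k}$. These are the only zeros of $f$ within $10R$ of $\xi$, so the function of Lemma \ref{l3} is $q=w_0-P'/P$. Thus $q^{(b)}\ll R^{-1-b}$ for $|z|\leq R$. On the real axis \eqref{F1} gives $\Im q=\frac12+O(1/L)$ and $\Im q^{(b)}\ll1$.

Define $Q_0=1$ and $Q_{b+1}=Q_b'+qQ_b$. Then $Q_b\ll R^{-b}$, and $\Im Q_b\ll R^{1-b}$ on the real axis. Since $P(z)=z^{k+1}-\frac{k+1}2\sigma_j^2z^{k-1}+\cdots$, Leibniz's rule gives
$$
H(z):=\frac{P(z)f^{(k)}(z)}{(k+1)!\,f(z)}=z+\frac{q(z)}2(kz^2-\sigma_j^2)+\sum_{b=2}^k\binom kb\frac{Q_b(z)P^{(k-b)}(z)}{(k+1)!}.
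$$
Here $P^{(k-b)}(z)\ll(|z|+v)^{b+1}$, so $H(z)=z+O((|z|+v)^2/R)$ for $|z|\leq R$. If $\eta_0$ is small, Rouch\'e's theorem applies on every circle about $0$ of positive radius between $v$ and $\eta_0R$. Hence there is exactly one zero $\omega=x+ia$ in $|z|\leq\eta_0R$. It has $|\omega|\leq v$, and therefore $|\omega|\ll v^2/R$.

We may assume $v>0$. As $H'=1+O(v/R)$ on $|z|\leq v$, we have $0=H(x)+ia(1+O(v/R))$. Also
$$
\Im H(x)=-\tfrac14\sigma_j^2\big(1+O(1/L)\big)+O(v^3/R).
$$
Since $\sigma_j^2\asymp v^2$, the lemma follows on taking imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $R=\sqrt\eps/\eta$, the admissible weight $\Phi(u)=e^{-\sqrt u/2}$, and $K$ as large as allowed. Discard the zeros of $f$ and $f^{(k)}$ within $3R$ of a bad point, and those with real part within $2\sqrt TL$ of $TL$ or $2TL$. By Proposition \ref{p1} and a dyadic decomposition of $\Sigma_{k+1}$, we have discarded at most $EN$ zeros, with $E$ as stated.

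Let $\omega$ be a remaining zero counted by $m^{(k)}(\eps;T)$. It lies within $2R$ of a good point. By Proposition \ref{p2} there are $k+1$ consecutive zeros $x_j,\ldots,x_{j+k}$ within $M\eta R$ of $\omega$. If $\eta$ is small, $\omega$ is the unique zero attached to $j$ by Lemma \ref{l6}, and $\sigma_j^2\leq4(1+C\eta)\eps$. This proves the upper bound.

Conversely, let $j\in\cN$, suppose that $x_j$ remains, and suppose that $\sigma_j^2\leq4(1-C\eta)\eps$. Then $x_j$ is within $R$ of a good point $\xi$, and $g_{j,k}\ll\eta R$. Lemma \ref{l6} attaches to $j$ a zero of $f^{(k)}$ of height at most $\eps$. Two such indices cannot give the same zero, for then $f$ would have $k+2$ zeros within $10R$ of $\xi$. This proves the lower bound.
\end{proof}

\section{Proof of the Corollaries}

Two of the converse statements use the following result.

\begin{lemma}[Ge {\cite[Theorem 2]{Ge}}]\label{l7}
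There are absolute constants $v_*,\gamma_*>0$ with the following property. If $v<v_*$, $\gamma_j>\gamma_*$ and $0<\gamma_{j+1}-\gamma_j<v/\log\gamma_j$, then $\zeta'(s)$ has a zero with $\gamma_j<\gamma'<\gamma_{j+1}$ and $0<\beta'-\frac12<v^2/(4\log\gamma_j)$.
\end{lemma}

A zero of $\zeta(s)$ of multiplicity $n$ gives $n-1$ gaps of length zero and $n-1$ zeros of $\zeta'(s)$. So distinct small gaps always give distinct zeros of $\zeta'(s)$.

\begin{proof}[Proof of Corollary \ref{c2}]
In the Main Theorem take $\Phi=1$ and $U=C\log\log(10/\lambda)$, and pass to lower limits. This gives $\lambda\ll m_k(U\sqrt\eps)+\exp(-(\log(10/\lambda))^{cC})$. If $C$ is large, the last term can be absorbed into the left-hand side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Write $a(v)=m_k(v;T)$ and $b(v)=m^{(k)}(v^2;T)$. For fixed $v\leq\sqrt c$, the Main Theorem with $\Phi(u)=e^{-\sqrt u/2}$ and $U=\infty$ gives
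\begin{equation}\label{ab}
a(cv)\ll b(v)+o(1),\qquad b(v)\ll\sum_{\nu\geq0}\phi_\nu a(2^\nu v)+o(1).
\end{equation}
Since $a,b\leq2$, the series converges uniformly in $T$. Note that $\sum_\nu\phi_\nu D^\nu<\infty$ for every $D$.

(i) If $a$ is doubling, \eqref{ab} gives $b(v)\asymp a(v)$ for $v\leq\sqrt c$, and for larger $v$ both sides are $\asymp1$. If $b$ is doubling, the first inequality gives $a(v)\ll b(v)$ for all $v$. So for a large constant $\nu_0$, the terms with $\nu>\nu_0$ in the second inequality can be absorbed into its left-hand side. Hence $b(v)\ll b(2^{-\nu_0}v)\ll a(v)$ for small $v$, and again $a\asymp b$. In either case both functions are doubling.

(ii) For small $v$, Lemma \ref{l7} gives $a(3v/2)\leq b(v)+o(1)$. So \eqref{conj} implies $a(3v/2)\ll a(v)$, and $a$ is doubling.

(iii) By Corollary \ref{c2} we have $m_k(v)\gg v^{A'}$ for some $A'$ in either case. For integers $\mu\leq2n$ put $d_\mu=\log(a(2^{1-\mu})/a(2^{-\mu}))\geq0$, and put $d_\mu=0$ for $\mu>2n$. For large $T$ we have $\sum_\mu d_\mu\ll n$. By the Hardy--Littlewood maximal inequality there is a $D$, independent of $n$ and $T$, such that all but $\eta n/2$ integers $\mu$ satisfy
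$$
\sum_{|\mu'-\mu|\leq\nu}d_{\mu'}\leq D(2\nu+1)\qquad\text{for all }\nu\geq0 .
$$
For such $\mu\leq n$ and $v=2^{-\mu}$ we have $a(2^\nu v)\leq e^{D(2\nu+1)}a(v)$ and $a(cv)\gg a(v)$. By \eqref{ab}, $b(v)\asymp a(v)$ whenever $v\leq\sqrt c$. The last condition excludes only $O(1)$ further positive $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
We have $V_1(\eps;T)=m(4\sqrt\eps;T)$. If $\overline m_2(v)=o(v^A)$ then, for fixed $\eta$, the error in Theorem \ref{t3} satisfies $\limsup_TE=o(\eps^{A/2})$ by dominated convergence. Letting $\eps\to0$ and then $\eta\to0$ gives the asymptotic formula.

Conversely, assume the asymptotic formula. Call a gap \textit{flanked} if one of the two adjacent gaps is no longer than it. Let $g=x_{j+1}-x_j>0$ be small, and let $\omega$ be the zero given by Lemma \ref{l7}, of height $a\ll g^2$. The imaginary part of \eqref{F1} at $\omega$ reads
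$$
a\sum_{j'}|\omega-x_{j'}|^{-2}=\tfrac12+O(1/L).
$$
The two ends of the gap contribute at least $8(g+2a)^{-2}$ to the sum. If the gap is flanked, a third zero contributes at least $\frac14(g+2a)^{-2}$. Hence $a\leq(1+O(g+1/L))g^2/16$, and for a flanked gap $16$ may be replaced by $16.5$.

Fix $\delta>0$ and let $v=4\sqrt\eps$ be small. Then every gap of length at most $(1-\delta)v$, and every flanked gap of length in $(v,1.01v]$, gives its own zero of height at most $\eps$. Since $\overline m'(\eps)\sim m(v)\sim\kappa v^A$ and $\delta$ is arbitrary, the flanked gaps of length in $(v,1.01v]$ have upper density $o(v^A)$. Cover $(\delta v,v]$ by boundedly many ranges of this form, and use $\overline m(\delta v)\ll\delta^Av^A$. It follows that the flanked gaps of length at most $v$ have upper density $o(v^A)$. If $g_{j,2}\leq v$, the longer of its two gaps is flanked. So $\overline m_2(v)=o(v^A)$.
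\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
The $n$-level conjecture asserts the following. For a bounded Jordan measurable set $\mathcal Q\subset\mathbb R^{n-1}$, the number of $n$-tuples of distinct indices in $\cN$ with $(x_{j_2}-x_{j_1},\ldots,x_{j_n}-x_{j_1})\in\mathcal Q$ is
$$
\frac N{(2\pi)^{n-1}}\int_{\mathcal Q}W_n(0,y_2,\ldots,y_n)\,dy+o(N),\qquad W_n(y)=\det\Big[\int_{-1/2}^{1/2}e^{it(y_a-y_b)}dt\Big]_{a,b\leq n}.
$$
Let $\Delta$ be the Vandermonde determinant. By Andr\'eief's identity, $n!\,W_n(y)$ is the integral of $|\det(e^{it_ay_b})|^2$ over $[-\frac12,\frac12]^n$. The leading term of $|\det(e^{it_ay_b})|$ at $y=0$ is $|\Delta(t)\Delta(y)|/\prod_{b<n}b!$. We use the evaluations \cite[Chapter 17]{Mehta}
$$
\frac1{n!}\int_{[0,1]^n}\Delta(t)^2dt=\prod_{b=0}^{n-1}\frac{b!^3}{(n+b)!},\qquad
\frac1{n!}\int_{\mathbb R^n}\Delta(y)^2e^{-|y|^2/2}dy=(2\pi)^{n/2}\prod_{b=0}^{n-1}b!.
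$$
The first gives
$$
W_n(y)=\Delta(y)^2\prod_{b=0}^{n-1}\frac{b!}{(n+b)!}+O(|y|^{n(n-1)+1}).
$$
Taking $n=k+2$, we see that sets of $k+2$ zeros of diameter at most $v\leq1$ have density $O(v^{(k+1)(k+3)})$. This bounds $\overline m_{k+1}(v)$. It also bounds the density of sets of $k+1$ zeros of diameter at most $v$ which are not consecutive.

Now let $n=k+1$, so that $d=n^2-1$. In the second evaluation, separate the mean $\bar y$ and use homogeneity. With $y_1=0$ this gives
$$
\frac1{n!}\int_{\sum(y_a-\bar y)^2\leq r^2}\Delta(y)^2\,dy_2\cdots dy_n=\frac{\sqrt n\,(2\pi)^{k/2}\,r^d}{2^{d/2}\,\Gamma(d/2+1)}\prod_{b=0}^kb!.
$$
On taking $r^2=4n\eps$ we find that the upper and lower limits of $V_k(\eps;T)$ are both $\sim c_k\eps^{d/2}$. In Theorem \ref{t3} we have $\limsup_TE\ll(\sqrt\eps/\eta)^{(k+1)(k+3)}=o(\eps^{d/2})$. Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

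Put $f(z)=p(e^{iz/N})$. Its zeros $x_j$ are real, with $x_{j+N}=x_j+2\pi N$ and $x_{j+1}-x_j=g_j$. The zeros $\omega$ of $f'$, taken modulo $2\pi N$, correspond to the non-zero roots of $p'$, which have modulus $e^{-\Im\omega/N}$. By the Gauss--Lucas theorem $\Im\omega\geq0$.

The logarithmic derivative of $e^{iz/N}-e^{i\omega/N}$ is $\frac i{2N}+\frac1{2N}\cot\frac{z-\omega}{2N}$, and that of $e^{iz/N}$ is $i/N$. So \eqref{F1} holds everywhere with no error term, and \eqref{F2} holds for $r=0,1$, with $\tau_0=\frac12$ and $\frac12\leq\tau_1\leq1$. Lemmas \ref{l2} and \ref{l3}, Proposition \ref{p2} and Theorem \ref{t2} used nothing else. They are therefore valid here with $k=1$ and any real centre.

\subsection*{The inequalities}
The first inequality in (i) follows from Theorem \ref{t2} as before. For the second, take $\cL=R\mathbb Z\cap[0,2\pi N]$ and $\cN=\{j:-2\pi N\leq x_j<4\pi N\}$. For $\xi\in\cL$ we have $w_0(\xi-iR)=G_\cN(\xi-iR)+O(1)$. Lemma \ref{l5} with $S=\cN$ shows that there are $O(\sum_{j=1}^N\Phi(g_j/R))$ bad points, for any admissible $\Phi$. The last step of Section 5 and Proposition \ref{p2} now give
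$$
m'(R^2/M^2;p)\ll\frac1N\sum_{j=1}^N\Phi(g_j/R).
$$
We pass to weights with $I(\Phi)<\infty$ as in Section 7. Moreover, for $U\geq1$ the weight equal to $1$ on $[0,U]$ and to $e^{-U}$ beyond is admissible. Therefore
\begin{equation}\label{polyU}
m'(R^2/M^2;p)\ll m(UR;p)+e^{-U}.
\end{equation}
The choice $U=(2A+1)\log(1/R)$ proves the first claim of (ii).

For the examples we need a way of producing zeros of $f'$. The following is a quantitative variant of the criterion of Ki \cite{Ki}.

\begin{lemma}\label{l8}
Let $x_j$ be a simple zero of $f$, and let $y$ be real with $\Re w_0(y)=0$ and $d=|y-x_j|\leq\frac12$. Then $f'$ has a zero $\omega$ with $|\omega-x_j|\leq2d$ and $\Im\omega\leq2d^2$.
\end{lemma}

\begin{proof}
We have $w_0(y)=i/2$ and $-w_0'(y)\geq d^{-2}$, so $\Im w_1(y)\geq\frac12+2d^{-2}$ by \eqref{rec}. Also $w_1(x_j)$ is twice the value at $x_j$ of $w_0(z)-1/(z-x_j)$, so $\Im w_1(x_j)=1$. By \eqref{F2},
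$$
\sum_{\omega\in\cZ_1}\frac{\Im\omega}{|y-\omega|^2}>2,\qquad\sum_{\omega\in\cZ_1}\frac{\Im\omega}{|x_j-\omega|^2}\leq\frac12 .
$$
Hence some $\omega$ has $|y-\omega|<\frac12|x_j-\omega|$. It satisfies $|x_j-\omega|\leq2d$, and the second inequality gives $\Im\omega\leq2d^2$.
\end{proof}

Note that $\Re w_0$ vanishes once between any two consecutive distinct zeros of $f$.

\subsection*{The example for (i)}
Let $I(\Phi)=\infty$ and fix $\nu_0$. Form a sequence $0=t_0<t_1<\cdots$ by laying down, for $\nu=\nu_0,\nu_0+1,\ldots$ in turn, $n_\nu=\lfloor2^{-\nu}/\Phi(2^\nu)\rfloor$ gaps of length $2^\nu$. Put $X_\nu=1+n_{\nu_0}+\cdots+n_\nu$, with $X_{\nu_0-1}=1$. If $X_{\nu-1}\leq j<X_\nu$ then $t_j\leq2^\nu j$. Therefore
$$
\sum_{j\geq1}\frac1{t_j}\geq\sum_{\nu\geq\nu_0}2^{-\nu}\log\frac{X_\nu}{X_{\nu-1}}=\sum_{\nu\geq\nu_0}2^{-\nu-1}\log X_\nu\geq\sum_{\nu\geq\nu_0}2^{-\nu-1}\log\frac{2^{-\nu}}{\Phi(2^\nu)}=\infty .
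$$
Choose $N$ with $\sum_{1\leq j<N}1/t_j\geq3$, and define $p$ by $x_j=vt_j$ for $0\leq j<N$, with $v$ small. The zero $y\in(0,x_1)$ of $\Re w_0$ satisfies $1/y\geq3/v-O(1)$, so $y\leq v/2$. By Lemma \ref{l8}, $Nm'(v^2;p)\geq1$. On the other hand $\sum_j\Phi(g_j/v)\leq2^{1-\nu_0}+\Phi(1/v)$, which can be made arbitrarily small.

\subsection*{The example for (ii)}
Let $\alpha=\frac12\min(A,1)$, and put
$$
v_\nu=\exp(-2^\nu),\qquad n_\nu=\lceil v_\nu^{-\alpha}\rceil,\qquad\eps_\nu=8(v_\nu/\log n_\nu)^2 .
$$
Let $\nu_0$ be large, and let $\lambda_\nu$, for $\nu\geq\nu_0$, be proportional to $\eps_{\nu-1}^A$ with $\sum\lambda_\nu=1$. A \textit{block of type $\nu$} is an interval of length $2\pi n_\nu$ carrying at its centre an arithmetic progression of $n_\nu$ points with difference $v_\nu$. For large $X$, place $\lfloor\lambda_\nu X/n_\nu\rfloor$ blocks of each type end to end. They fill an interval of length $2\pi N$ with $N\sim X$, and we take their points as one period of the zeros of $f$. As $X\to\infty$ we obtain a sequence of polynomials with
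\begin{equation}\label{ex1}
m(v)=\sum_{\mu>\nu}\lambda_\mu\asymp\eps_\nu^A=v_\nu^{2A+o(1)}\qquad(v_{\nu+1}\leq v<v_\nu).
\end{equation}

Consider one block, with zeros $x_1<\cdots<x_n$ at spacing $v$, where $nv\leq1$. Put $h(x)=\Re w_0(x)-\sum_{j=1}^n(x-x_j)^{-1}$ for $x\in[x_1,x_n]$. If $x'$ is a zero in another block, then $|x-x'|\geq\frac13|x-t|$ for all $t$ in that block. Hence $|h'(x)|\ll\int_{|t-x|>1}(x-t)^{-2}dt\ll1$. Let $y\in(x_1,x_2)$ and $y'\in(x_{n-1},x_n)$ be zeros of $\Re w_0$. Subtracting the two equations gives
$$
\frac1{y-x_1}+\frac1{x_n-y'}\geq\frac{2\log n}v-|h(y)-h(y')|\geq\frac{\log n}v .
$$
So Lemma \ref{l8} applies at one end of the progression, with $d\leq2v/\log n$. Each block of type $\nu$ thus has its own zero of $f'$ of height at most $\eps_\nu$, and
\begin{equation}\label{ex2}
m'(\eps_\nu)\geq\lambda_\nu/n_\nu\geq v_\nu^{3A/2+o(1)}.
\end{equation}

By \eqref{ex2}, $m'(\eps)\gg\eps^A$ for $\eps_\nu\leq\eps\leq(v_\nu/c)^2$. For $(v_{\nu+1}/c)^2\leq\eps\leq\eps_\nu$, part (i) and \eqref{ex1} give $m'(\eps)\gg\eps_\nu^A\geq\eps^A$. Hence $m'(\eps)\gg\eps^A$ for all small $\eps$. At $\eps=v_\nu^2/4$, \eqref{ex1} gives $m(\sqrt\eps)\asymp\eps^A(\log1/\eps)^{-2A}$. Finally $\sqrt{\eps_\nu}=o(v_\nu)$, so \eqref{ex1} and \eqref{ex2} show that $m'(\eps_\nu)/m(C\sqrt{\eps_\nu})\to\infty$.

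\subsection*{Proof of (iii)}
The zeros of $f$ in one period are $\pi a$, $a\in S$, where $S$ is a set of $N$ integers in $(-N,N]$. So all gaps are at least $\pi$. The random set $S$ is determinantal, its kernel being a projection with diagonal entries $\frac12$. Thus for real $\varphi$ the sum $\sum_{a\in S}\varphi(a)$ has mean $\frac12\sum_a\varphi(a)$ and variance at most $\sum_a\varphi(a)^2$.

Fix a large $n$, let $N$ be large in terms of $n$, and put $W=[-4n,4n]$ and $\chi(a)=\frac1{2N}\cot\frac{\pi a}{2N}$. By Chebyshev's inequality, with probability at least $\frac12$,
$$
3n\leq|S\cap W|\leq5n\qquad\text{and}\qquad\Big|\sum_{a\in S\setminus W}\chi(a)\Big|\leq1 .
$$
For each such $S$, move the points of $S\cap W$ within $W$ to obtain a set $S'$ which contains $0,1,\ldots,n$ and none of $-n,\ldots,-1$.

We compare the probabilities of $S$ and $S'$. In the discriminant there are $O(n^2)$ factors with both points in $[-8n,8n]$, and each changes by a factor $n^{O(1)}$. For $t\in W$ and $8n<|b|\leq N$ we have $\chi(b-t)-\chi(b)\ll n/b^2$, and so
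$$
\frac d{dt}\sum_{b\in S,\ |b|>8n}\log\Big|\sin\frac{\pi(b-t)}{2N}\Big|=-\pi\sum_{b\in S,\ |b|>8n}\chi(b-t)\ll1 .
$$
The remaining factors therefore change by $\exp(O(n^2))$ in total. The map $S\mapsto S'$ is at most $2^{8n+1}$-to-one, so its image has probability at least $\exp(-O(n^2\log n))$.

For a set $S'$ in the image, $\sum_{a\in S',\,a\neq0}\chi(a)\geq\frac1\pi\log n-O(1)$. The function $1/x-\Re w_0(x)$ is increasing on $[0,\pi)$, and its value at $0$ is this sum. So the zero $y\in(0,\pi)$ of $\Re w_0$ is $O(1/\log n)$. By Lemma \ref{l8}, $f'$ has a zero in $|z|\leq1$ of height $O((\log n)^{-2})$. This height is at most $\eps$ when $n=\lceil\exp(C'\eps^{-1/2})\rceil$ with $C'$ large. By rotation invariance, each of the $2N$ disjoint discs $|z-\pi a|\leq1$ has the same chance of containing such a zero, and (iii) follows. \qed

\end{document}
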